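\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Formation Energy of Many Point Defects in a 2D Wigner Crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least energy needed to insert $n$ interstitials or $n$ vacancies
into a two-dimensional Wigner crystal in the low-density limit, minimizing over
all arrangements of the electrons. We prove that it is positive for every
$n\ge1$ and asymptotic to $(Ga^2/\pi)\ln n$, where $G$ is the shear modulus and
$a$ the lattice spacing. This is $0.1016\,r_s^{-1}\ln n$ Ry for either kind of
defect. Binding therefore does not stop at pairs: a large cluster recovers all
but a vanishing fraction of the formation energy of its constituents. We also
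prove that every nearly optimal cluster is, on large scales, one pair of
elementary dislocations. The lower bounds use the Fourier certificates recently
constructed for the triangular lattice.
\end{abstract}

\maketitle

When a two-dimensional (2D) electron gas is dilute, repulsion outweighs kinetic
energy and the electrons order on a triangular lattice \cite{wigner}.
Simulations place the transition near $r_s=31$ \cite{dn}, where $r_s$ is the
Wigner--Seitz radius in Bohr radii. Vacancies and interstitials in this crystal
have drawn fresh attention because they may dope it into a metal
\cite{kim,dong}. Meanwhile the classical limit $r_s\to\infty$ has become
accessible to proof. The triangular lattice has been shown to minimize every
Gaussian pair energy, and with it the Coulomb energy \cite{oai}. A second
proof for the Coulomb case has been announced \cite{ms}.

Here we ask what it costs to put any number $n$ of extra electrons into the
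crystal, negative $n$ meaning vacancies. Single defects were treated by Fisher,
Halperin and Morf \cite{fhm}, by Cockayne and Elser \cite{ce}, and, with
tunneling included, by Kim \emph{et al.} \cite{kim}. C\^andido, Phillips and
Ceperley \cite{cpc} simulated $|n|\le2$. They found that an interstitial costs
about two thirds as much as a vacancy and that like defects bind. Matus and
Holder \cite{mh} describe defect interactions in a continuum theory. All these
calculations start from chosen defect structures. We prove, for
$r_s\to\infty$ and with no assumption on the structure, that the minimum cost
grows as $\ln|n|$, and we find the exact coefficient. The optimal structure is
a familiar one. Vacancies are seen to merge into dislocation pairs in colloids
\cite{lechner} and in simulated solid helium \cite{rossi}, and the logarithmic
energy of such a pair is standard elasticity \cite{fhm}. The new result is that
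no arrangement of the electrons does better to leading order, and that no other
large-scale structure does as well.

We measure lengths in units of $\rho^{-1/2}$, where $\rho$ is the density, and
energies in units of $e^2\rho^{1/2}=2/(\sqrt\pi r_s)$ Ry. With $V_0$ the
contribution of the neutralizing background,
\begin{equation}
H=-\frac1{2\sqrt\pi\,r_s}\sum_i\nabla_i^2+\sum_{i<j}\frac1{|x_i-x_j|}+V_0 .
\end{equation}
The kinetic term is dropped until the end. Let $\Lambda$ be the triangular
lattice of unit density, with spacing $a=(4/3)^{1/4}$ and $(a,0)\in\Lambda$.
Fourier transforms have the kernel $e^{-2\pi ik\cdot x}$, so the dual lattice
$\Lambda^*$ also has spacing $a$. Sums over $\lambda$ and $q$ run over
$\Lambda$ and $\Lambda^*$. We write $D(x,r)$ for a disc, $\|\cdot\|$ for the
$L^2$ norm, and $c,C$ for positive constants independent of $n$.

A configuration is any set $X$ that differs from $\Lambda$ in finitely many
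points. The disturbed region may be arbitrarily large. Put
$\nu=\sum_{x\in X}\delta_x-\sum_\lambda\delta_\lambda$ and $n=\int d\nu$.
Fixing the lattice at infinity matters: in a periodic cell of $N\times N$
sites, $N^2+3$ electrons can simply form a rotated perfect crystal. For a
rapidly decaying radial potential $v$ the formation energy is
\begin{equation}\label{Wv}
W_v=\tfrac12\!\sum_{x\ne y\in X}\!v(x-y)-\tfrac12\!\sum_{x\ne y\in\Lambda}\!v(x-y)-\mu_vn,
\qquad
\mu_v=\tfrac12\sum_{\lambda\ne0}\bigl[v(\lambda)-\tfrac12\lambda\cdot\nabla v(\lambda)\bigr],
\end{equation}
where pairs common to both sums are cancelled. Subtracting the chemical
potential $\mu_v$ is the infinite-volume form of the comparison at constant
density made in Ref.~\cite{cpc}. A uniform background shifts the energy and
$\mu_vn$ equally and drops out. Let $g_t(x)=e^{-\pi t|x|^2}$, and use the
subscript $t$ for $v=g_t$. Since $1/|x|=\int_0^\infty g_t\,t^{-1/2}dt$, Ewald's
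prescription for the Coulomb problem is
\begin{equation}\label{W}
W(X)=\int_0^\infty W_t(X)\,t^{-1/2}dt,\qquad
\Delta(n)=\inf\Bigl\{W(X):\textstyle\int d\nu=n\Bigr\}.
\end{equation}

For the uniformly deformed lattice $A^{-1}\Lambda$, the counterpart of $W_v$
per unit area is
\begin{equation}
\omega_v(A)=F_v(A)\det A-F_v(I),\qquad
F_v(A)=\tfrac12\sum_{\lambda\ne0}v(A^{-1}\lambda)-\mu_v .
\end{equation}
It is rotation invariant. It is stationary at $A=I$, by sixfold symmetry and
the choice of $\mu_v$. Hence
\begin{equation}\label{Q}
\omega_v(I+\gamma)=Q_v(\sym\gamma)+O(|\gamma|^3),\qquad
Q_v(\eps)=G_v|\eps^\circ|^2+\tfrac12K_v(\tr\eps)^2,
\end{equation}
where $\eps^\circ$ is the traceless part. The shear modulus of the Wigner
crystal is $G=\int G_t\,t^{-1/2}dt\approx0.24506$ \cite{bm}.

To describe local order, fix a small $\eta_0>0$. The neighbors of $x\in X$ are
the other electrons in $D(x,3a/2)$. Suppose there are six, and that moving each
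by at most $\eta_0$ gives a regular hexagon of side $a$ centered at $x$. Then
$d(x)$ denotes the least possible value of the largest move. Otherwise we set
$d(x)=1$ and call $x$ a core point.

\medskip\noindent\textbf{Theorem.} \emph{Let $\kappa=Ga^2/\pi\approx0.0901$.}

\emph{(i) $\Delta(n)\ge c>0$ for all $n\ne0$.}

\emph{(ii) As $n\to+\infty$ or $n\to-\infty$,}
\begin{equation}\label{main}
(\kappa-o(1))\ln|n|\;\le\;\Delta(n)\;\le\;\kappa\ln|n|+C .
\end{equation}

\emph{(iii) Take any sequence of configurations with $|n|\to\infty$ and
$W/\ln|n|\to\kappa$, and fix $0<p_0<1$. For large $|n|$ the core points can be
covered by disjoint discs of total radius at most $|n|^{p_0}$, exactly two of
which have a nonzero Burgers vector. These vectors are $\pm b$ with $|b|=a$,
and the two centers satisfy $b\times(y-y')=n+o(n)$.}
\medskip

We use two results from the literature. The first is the computer-assisted
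construction of Ref.~\cite{oai}, Lemma 6.2. For every $t>0$ there is a real
radial Schwartz function $f_t$ such that, with $h_t=g_t-f_t$,
\begin{equation}\label{magic}
h_t\ge0,\quad \hat f_t\ge0,\qquad
h_t=0\text{ on }\Lambda\setminus\{0\},\quad
\hat f_t=0\text{ on }\Lambda^*\setminus\{0\}.
\end{equation}
For $t\ge1$ it also satisfies, with some $c_t>0$,
\begin{equation}\label{strict}
h_t(x)\ge c_t(a-|x|)^2\qquad(|x|\le a).
\end{equation}
This margin comes from the proof of Lemma 5.2 of Ref.~\cite{oai} and is written
out in Ref.~\cite{fp}, proof of Lemma 4.2. The second is the rigidity estimate
of M\"uller, Scardia and Zeppieri \cite{msz}. If $\beta$ is a square-integrable
$2\times2$ matrix field on a disc $D$ whose row-wise curl is a finite measure,
there is a rotation $R$ with
\begin{equation}\label{rigid}
\|\beta-R\|_{L^2(D)}\le C\bigl(\|\operatorname{dist}(\beta,SO(2))\|_{L^2(D)}+|\curl\beta|(D)\bigr).
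\end{equation}
By scaling, $C$ is the same for all discs.

We begin with the upper bound in (\ref{main}), which needs neither result. Let
$0\le\chi\le1$ be smooth and radial, equal to 1 near $k=0$ and to 0 for
$|k|\ge a/2$. Let $V$ have Fourier transform $(1-\chi)/|k|$. Away from the
origin $V$ is smooth and decays rapidly with all its derivatives. The rest of
the Coulomb potential has no Fourier weight near any $q\ne0$, so Poisson
summation gives
\begin{equation}\label{ewald}
W=W_V+\tfrac12\int\chi(k)\,|\hat\nu(k)|^2\,\frac{dk}{|k|},\qquad G_V=G .
\end{equation}
(Apply the splitting to the part $t>t_0$ of (\ref{W}) and let $t_0\to0$.)

In polar coordinates, a dislocation in an incompressible medium has
\begin{equation}
u=\frac a{2\pi}(\theta\,e_1+\sin\theta\,e_r),\qquad
\nabla u=\frac{a\cos\theta}{\pi|x|}\,e_r\otimes e_\theta ,
\end{equation}
so $\dv u=\det\nabla u=0$. Let $y_0=(0,|n|/a)$, and let $\zeta$ be smooth,
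equal to 1 on $D(0,1)$ and to 0 outside $D(0,2)$. Put
\[
U(x)=\pm\zeta(x/n^2)\,[u(x)-u(x-y_0)],\qquad \phi=x+U,\qquad J=\det\nabla\phi ,
\]
with the branch cut on the segment $[0,y_0]$. Let $r$ be the distance to the
nearer of $0$ and $y_0$. Then $|\nabla^jU|\le Cr^{-j}$, with an extra factor
$|n|/r$ when $r>|n|$.

In $J-1=\dv U+\det\nabla U$, the last term has bounded $L^1$ norm. Indeed it is
at most $C/(|x||x-y_0|)$ for $r\le|n|$, where only the cross term survives, and
at most $Cn^2/r^4$ beyond. The term $\dv U$ is $O(|n|^{-3})$ and is supported
in $n^2\le|x|\le2n^2$. Its integral is the flux through the cut, of magnitude
$a|y_0|$, and we choose the sign of $U$ to make it $n$.

The jump of $\phi$ is a lattice vector, so
$X=\{x:r\ge r_0,\ \phi(x)\in\Lambda\}$ is well defined. For a large constant
$r_0$ its points are uniformly separated. For any smooth function $F$ and
$|k|\le a/2$,
\begin{equation}\label{quad}
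\sum_{x\in X}F(\nabla\phi(x))e^{-2\pi ik\cdot x}-F(I)\sum_\lambda e^{-2\pi ik\cdot\lambda}
=\int_{r>r_0}[JF(\nabla\phi)-F(I)]\,e^{-2\pi ik\cdot x}dx+O(1),
\end{equation}
the distant terms on the left cancelling. To see this, cut off both sums
smoothly near the two dislocations and at a radius much larger than $n^2$. This
changes their difference by $O(1)$. The density of $X$ is
$J\sum_qe^{2\pi iq\cdot\phi}$, and that of $\Lambda$ is the same with $\phi=x$.
The terms $q=0$ give the integral. For $q\ne0$ the phase $q\cdot\phi-k\cdot x$
has gradient at least $|q|/4$. Three integrations by parts then bound the
integrand by $C|q|^{-3}r^{-3}$, which is summable and integrable.

Taking $F=1$ gives $\hat\nu=\widehat{\dv U}+O(1)$. So $X$ has $n+O(1)$ extra
electrons. Also $|\widehat{\dv U}|\le C|n|$ and $\|\dv U\|\le C/|n|$. Using the
first bound for $|k|<n^{-2}$ and the second elsewhere shows that the integral
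in (\ref{ewald}) is $O(1)$.

Within $r/4$ of $x\in X$ the electrons sit at $x+A^{-1}\lambda$, with
$A=\nabla\phi(x)$, plus a term $O(|\lambda|^2r^{-2})$ even in $\lambda$ and a
remainder $O(|\lambda|^3r^{-3})$. The even term does not contribute at first
order because $\nabla V$ is odd. Hence
$\frac12\sum_{y\ne x}V(x-y)-\mu_V=F_V(A)+O(r^{-3})$. Equations (\ref{quad}) and
(\ref{Q}) now give
\begin{equation}
W_V=\int_{r>r_0}\omega_V(\nabla\phi)\,dx+O(1)
=2G\int_{r_0<|x|<|y_0|/2}\frac{a^2\cos^2\theta}{2\pi^2|x|^2}\,dx+O(1)
=\kappa\ln|n|+O(1).
\end{equation}
Adding or deleting a bounded number of well-separated electrons near the
origin makes the excess exactly $n$ and affects none of these estimates. This
proves the upper bound.

The lower bounds start from an identity of the kind that underlies the linear
programming method \cite{ck}. We suppress $t$ in $f$, $g$ and $h$. Poisson
summation gives $\sum_\lambda f(x-\lambda)=\hat f(0)$ for all $x$. Applied to
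dilated lattices it gives $\mu_t=\hat f(0)-f(0)/2$, because the zeros in
(\ref{magic}) are double. Therefore, for every $X$ and every $n$,
\begin{equation}\label{id}
W_t=\tfrac12\sum_{x\ne y\in X}h(x-y)+\tfrac12\int\hat f\,|\hat\nu|^2dk ,
\end{equation}
and both terms are nonnegative. In the same way
\[
2\omega_t(A)=\det A\sum_{\lambda\ne0}h(A^{-1}\lambda)+\hat f(0)(\det A-1)^2
+(\det A)^2\sum_{q\ne0}\hat f(A^Tq).
\]
Expanding, with primes denoting radial derivatives,
\begin{equation}\label{Qt}
Q_t(\eps)=\tfrac14\sum_{\lambda\ne0}h''(|\lambda|)\frac{(\lambda\cdot\eps\lambda)^2}{|\lambda|^2}
+\tfrac12\hat f(0)(\tr\eps)^2
+\tfrac14\sum_{q\ne0}\hat f''(|q|)\frac{(q\cdot\eps q)^2}{|q|^2}.
\end{equation}
Thus $K_t\ge\hat f(0)=-2F_t(I)=\pi t\sum|\lambda|^2g_t(\lambda)$, which behaves
as $1/t$ for small $t$. So $\int K_t\,t^{-1/2}dt=\infty$, which expresses the
incompressibility of the Coulomb crystal.

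The rest of the proof has four steps. The first is to show that the energy
controls local order:
\begin{equation}\label{coer}
\sum_{x\in X}d(x)^2\le CW(X).
\end{equation}
A related bound on the number of irregular Voronoi cells in a periodic box is
announced in Ref.~\cite{ms}; we do not use it. Constants that depend on $t$ are
handled as follows. Within any interval they are uniform on some set of
positive outer measure. An inequality for $W_t$ extends by continuity to the
closure of that set, and integration over the closure replaces $W_t$ by $CW$.

By (\ref{strict}), $h_t''(a)>0$, so a bound of the form (\ref{strict}) persists
slightly beyond $|x|=a$. Using (\ref{id}) with $1\le t\le2$, we find
$\delta_0>0$ such that
\begin{equation}\label{pairs}
\sum_{0<|x-y|\le a+\delta_0}(|x-y|-a)^2\le CW .
\end{equation}
Fix $\delta_1\ll\min(\delta_0,\eta_0)$, then a large $T$, then
$\delta_2\ll\min(\delta_1,1/T)$, and let $T\le t\le T+1$. Call an electron
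crowded if another lies within $a-\delta_2$. By (\ref{pairs}), at most $CW$ are
crowded. Suppose that $x$ is uncrowded and has at most five other electrons
within $a+\delta_1$. The uncrowded electrons then contribute at most
$5g(a-\delta_2)+Cg(a+\delta_1)\le\frac{11}2g(a)$ to $\sum_{y\ne x}g(x-y)$. On
the other hand,
\[
(f*\nu)(x)=\sum_{y\ne x}f(x-y)-\sum_{\lambda\ne0}g(\lambda)\le\sum_{y\ne x}g(x-y)-6g(a).
\]
So either the crowded electrons contribute at least $g(a)/4$, or
$|(f*\nu)(x)|\ge g(a)/4$. Since the points $x$ are uniformly separated, the
first case occurs at most $C_tW$ times. The second occurs at most $C_tW_t$
times, because the Sobolev inequality gives
\[
\sum_x(f*\nu)(x)^2\le C\int(1+|k|)^4\hat f^{\,2}|\hat\nu|^2\le C_t\int\hat f|\hat\nu|^2 .
\]

Thus all but $CW$ electrons $x$ have at least six others within $a+\delta_1$
and no crowded electron within $2a$. The angles these others subtend at $x$ are
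at least $\pi/3-C\delta_1$. Hence there are exactly six, they lie within
$C\delta_1$ of a regular hexagon, and no further electron fits in $D(x,3a/2)$.
The twelve bonds of this figure all appear in (\ref{pairs}), and their squared
elongations bound $d(x)^2$ up to a constant. This proves (\ref{coer}).

The second step relates $n$ to Burgers vectors. From now on we consider a
sequence of configurations with $|n|\to\infty$ and $W\le CL$, where $L=\ln|n|$.
By the upper bound this includes near-minimizers. The letter $P$ stands for any
quantity bounded by a fixed power of $L$.

There are $O(L)$ core points. Surround each by a disc of radius $L^2$. Merge
discs that meet, replacing two by a containing disc whose radius is at most the
sum of theirs. This leaves $O(L)$ disjoint discs $D_j$, with centers $x_j$ and
total radius $O(L^3)$. Let $\Omega$ be their complement. Away from core points,
each triangle of mutual neighbors is surrounded by others, six at each vertex.
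By connectedness these triangles tile the region within $L^2/2$ of $\Omega$.

Map a triangle affinely onto a triangle of $\Lambda$, preserving orientation,
and continue the map across edges. On simply connected regions this assigns
lattice labels to the electrons. Its gradient $\beta$ is defined up to a
rotation by a multiple of $\pi/3$. The strain $\eps=(\beta^T\beta-I)/2$ is
unambiguous. Both $|\eps|$ and $\operatorname{dist}(\beta,SO(2))$ are at most
$Cd(x)$ on a triangle with vertex $x$, so both have norm $O(\sqrt L)$.

No $D_j$ contains a net disclination. Indeed, cover $\partial D_j$ by a closed
chain of $O(L)$ discs of radius $L^2/4$, consecutive ones sharing a fixed
fraction of their area. In each, $\curl\beta=0$, and (\ref{rigid}) supplies a
rotation. Consecutive rotations differ by $O(\sqrt L/L^2)$, so the total change
around the chain is $O(L^{-1/2})\ll\pi/3$.

Hence $\beta$ is single valued on $\Omega$, with $\beta=I$ far away. Set
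$\beta=I$ and $\eps=0$ in the discs, and put $\gamma=\beta-I$. The vector
measure $\alpha_i=\partial_1\gamma_{i2}-\partial_2\gamma_{i1}$ is supported on
the circles $\partial D_j$ and has total variation $O(L^3)$. Its integral over
$\partial D_j$ is the Burgers vector $b_j\in\Lambda$. Applying (\ref{rigid}) on
arbitrarily large discs gives $\|\gamma\|\le CL^3$.

The integral of $\det\beta$ over a triangle is $1/2$, and there are two
triangles per electron. The discs and the triangles meeting them account for an
area, and a number of electrons, of order at most $L^6$. So
$n=\int(\det\beta-1)+O(L^6)$. Now $\det\beta-1=\tr\gamma+\det\gamma$, and
integration by parts gives $\int\tr\gamma=\int(x_2\,d\alpha_1-x_1\,d\alpha_2)$.
Thus
\begin{equation}\label{count}
n=\sum_jb_j\times x_j+O(L^6),\qquad \sum_jb_j=0,\qquad \sum_j|b_j|\le CL^3 .
\end{equation}
For any configuration without core points the count is exact and $\gamma$ is
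the gradient of a compactly supported field, so $n=0$. Together with
(\ref{coer}), this proves part (i).

The third step bounds $W$ by an elastic energy with the correct constants. A
direct Taylor expansion would not suffice, since each of the $O(L)$ core points
could cause an error of order one. We use the positivity in (\ref{id}) to
discard them. Fix $0<\delta<1/3$ and put $\xi=|n|^\delta$. A subscript $\xi$
denotes convolution with a fixed smooth probability density, scaled to have
support in $D(0,\xi)$. We claim that for each fixed $t$
\begin{equation}\label{elastic}
W_t\ge\int Q_t(\eps_\xi)\,dx-o(L).
\end{equation}
The right side is $O(L)$, so we may assume $W_t=O(L)$.

Fix $\vartheta>0$. Choose a smooth, compactly supported, real radial function
$\hat\psi$ with $\hat\psi^2\le\hat f$, such that replacing $\hat f(0)$ by
$\hat\psi(0)^2$ and $\hat f''(|q|)$ by $2\hat\psi'(|q|)^2$ changes (\ref{Qt})
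by at most $\vartheta|\eps|^2$. A narrow bump at the origin, plus narrow bumps
multiplied by $|k|-|q|$ on finitely many shells, will do. The last term of
(\ref{id}) is then at least $\frac12\|\Psi\|^2$, where
\[
\Psi(z)=\sum_{y\in X}\psi(z-y)-\hat\psi(0).
\]
Since $\hat\psi$ vanishes on whole shells, $\hat\psi(0)$ equals the same sum
taken over any rigid copy of $\Lambda$.

We shall choose a large $s$, then $\ell\gg s$, then $\eta\ll\ell^{-2}$, all
independent of $n$. Let $\Omega'$ consist of the points farther than $L^2$ from
the discs and from the $O(L)$ electrons with $d>\eta$. Its complement has area
at most $P$. Consider only electrons $x$ within $\ell$ of $\Omega'$. Let
$\Lambda_x$ be the rigid copy of $\Lambda$ through $x$ aligned with the bond
labelled $(a,0)$ at $x$. Suppose that $d\le d_*$ on $D(x,2r)$ and that
$d_*r^2\le c$. Building $X$ outward one triangle at a time then matches it with
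$\Lambda_x$ on $D(x,r)$, with displacements at most $Cd_*r^2$.

Split $\psi$ smoothly into a part supported in $|y|\le2s$ and radial pieces
supported in $r\le|y|\le4r$, for $r=s,2s,4s,\dots$. The pieces have $C^1$ norm
$O(r^{-20})$. The disc $D(x,10r)$ holds $O(r^2)$ electrons, since it reaches
the $O(L)$ core points only when $r\ge cL^2$. For $z$ in the Voronoi cell of
$x$, the sums of one piece over $X$ and over $\Lambda_x$ differ by at most
\begin{equation}\label{tail}
Cr^{-16}\sum_{|y-x|\le10r}d(y).
\end{equation}
If the matching applies on $D(x,5r)$, this follows from the displacement bound.
If not, the sum in (\ref{tail}) is at least $cr^{-2}$, and counting points is
enough. By Cauchy--Schwarz and (\ref{coer}), discarding all the pieces from both
sums changes $\Psi$ by $O(s^{-14}\sqrt L)$ in norm on the union of these cells.
For large $s$ the energy changes by at most $\vartheta L$.

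Assign to $x$ the integral of the truncated $\frac12\Psi^2$ over its Voronoi
cell, plus the terms $\frac12h(x-y)$ whose labels differ by at most $s$. Each
displacement is a smooth function of the bond lengths along a fixed chain of
triangles. By Taylor's theorem the assigned energy is therefore
$\mathcal Q(\sigma^x)$, with errors whose sum is at most $C_s\eta L$. Here
$\sigma^x$ lists the elongations of the nearest-neighbor bonds within $O(s)$ of
$x$, indexed by their labels relative to $x$. The quadratic form $\mathcal Q$
is nonnegative and is the same for all $x$. For displacements $A\lambda$,
Poisson summation shows that the untruncated $\Psi$ is, to first order,
\[
-\hat\psi(0)\tr A-\sum_{q\ne0}\hat\psi'(|q|)\frac{q\cdot Aq}{|q|}\,e^{2\pi iq\cdot z}.
\]
By Parseval's identity and (\ref{Qt}), the value of $\mathcal Q$ on a uniform
strain $\eps$ is at least $Q_t(\eps)-2\vartheta|\eps|^2$ when $s$ is large.

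Now fix $z\in\Omega'$ and average over the $\pi\ell^2+O(\ell)$ electrons in
$D(z,\ell)$. Put $m(z)^2=\ell^{-2}\sum_{|y-z|\le2\ell}d(y)^2$, so that
$\int m^2\le CL$. By convexity, the mean of $\mathcal Q(\sigma^x)$ is at least
$\mathcal Q$ of the mean of $\sigma^x$. The entries of this mean for parallel
bonds are averages over sets that differ only in a boundary layer. They agree
up to $C_s\ell^{-1/2}m(z)$, by Cauchy--Schwarz. The three bond directions thus
define one uniform strain.

A bond along the unit vector $w$ has elongation $-a\,w\cdot\eps w+O(d^2)$, and
bond directions vary by $O(\ell\eta)$ across the disc. So this uniform strain is
the mean $\bar\eps(z)$ of $\eps$ over $D(z,\ell)$, up to a sign, a rotation and
an error $C_s(\ell^{-1/2}+\ell\eta)m(z)$. The sign and the rotation do not
affect $Q_t$. With our choice of $\ell$ and $\eta$,
\[
\frac1{\pi\ell^2}\sum_{x\in D(z,\ell)}\mathcal Q(\sigma^x)\ge Q_t(\bar\eps(z))-C\vartheta\,m(z)^2 .
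\]
Integration over $z$ gives $W_t\ge\int Q_t(1_{\Omega'}\bar\eps)-C\vartheta L$.
By convexity we may replace $1_{\Omega'}\bar\eps$ by
$(1_{\Omega'}\bar\eps)_\xi$. This field differs from $\eps_\xi$ in norm by at
most $(P+C\ell\sqrt L)/\xi\to0$. Since $\vartheta$ is arbitrary,
(\ref{elastic}) follows.

Pass to a subsequence on which $\|\eps_\xi^\circ\|^2/L\to S$ and
$\|\tr\eps_\xi\|^2/L\to S'$. Fatou's lemma in (\ref{W}) gives
$\liminf W/L\ge\int(G_tS+\frac12K_tS')\,t^{-1/2}dt$. The bulk integral
diverges, so
\begin{equation}\label{S}
S'=0,\qquad \liminf W/L\ge GS .
\end{equation}
Since $\eps=\sym\gamma+\frac12\gamma^T\gamma$, we have
$\|\eps_\xi-\sym\gamma_\xi\|\le CL^6/\xi\to0$. We may therefore use the linear
strain $E=\sym\gamma_\xi$ in place of $\eps_\xi$.

The fourth step bounds $S$ from below. We first show that only boundedly many
dislocations survive on large scales. For this we use the growing discs of
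Sandier and Jerrard \cite{sj}, which were adapted to dislocations in
Ref.~\cite{dgp}. For a smooth compactly supported function $Z$, integration by
parts gives
\[
\int\bigl(E_{11}\partial_2^2Z+E_{22}\partial_1^2Z-2E_{12}\partial_1\partial_2Z\bigr)
=\int\alpha_\xi\times\nabla Z .
\]
Suppose that $\alpha_\xi$ vanishes on an annulus with radii $r$ and $2r$ which
encloses the Burgers vector $b$. Take $Z$ linear inside, with unit gradient
normal to $b$, and cut it off across the annulus. Then $\|\nabla^2Z\|\le C$, so
the integral of $|E|^2$ over the annulus is at least $c|b|^2$.

Enlarge the $D_j$ by $\xi$ and merge them. Then double all radii and merge
again, $j_*=\lfloor\log_2\xi\rfloor$ times. The final discs have total radius
at most $P\xi^2$. Let $M$ of them have nonzero Burgers vectors $B_i$, with
centers $y_i$. At every stage at least $M$ discs have a nonzero vector. Each of
these contributes an annulus as above, unless its double meets another double.
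That happens at most twice per disc lost in merging, hence $O(L)$ times in all.
The annuli are disjoint, so $c(Mj_*-CL)\le\|E\|^2\le CL$. Therefore
$M\le C/\delta$.

Moving the mass of $\alpha$ to the centers of the final discs, we get from
(\ref{count})
\begin{equation}\label{few}
n=\sum_iB_i\times y_i+O(P\xi^2),\qquad
\hat\alpha(k)=\sum_iB_ie^{-2\pi ik\cdot y_i}+O(P\xi^2|k|),
\end{equation}
with $\sum B_i=0$ and $\sum|B_i|\le P$. Let $\tau=(-k_2,k_1)/|k|$. Then
$\tau\cdot\hat\alpha_\xi=2\pi i|k|\,\tau\cdot\hat E\tau$ and
$|\tau\cdot\hat E\tau|\le|\hat E^\circ|/\sqrt2+|\tr\hat E|/2$. The trace is
negligible by (\ref{S}). For $|k|<\xi^{-3}$ the smoothing factor tends to 1,
and the error in $\hat\alpha/|k|$ has norm at most $P/\xi$. Writing
$|k|=|n|^{-p}$ and $\langle\cdot\rangle$ for the angular average, we obtain
\begin{equation}\label{fourier}
S\ge\liminf\frac1\pi\int_{3\delta}^1
\Bigl\langle\Bigl|\sum_i\tau\cdot B_i\,e^{-2\pi ik\cdot y_i}\Bigr|^2\Bigr\rangle\,dp .
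\end{equation}

Pass to a subsequence on which $M$ is constant and all the ratios
$\ln|y_i-y_j|/L$ converge, possibly to infinity. For $p$ different from these
finitely many limits, group $i$ with $j$ when their limit is below $p$. This is
an equivalence relation. Let $\mathcal N(p)$ be the sum, over the groups, of the
squared length of the total Burgers vector. Within a group the phases in
(\ref{fourier}) agree up to a negative power of $|n|$. Between groups the
angular average produces Bessel functions of order $(|k||y_i-y_j|)^{-1/2}$,
again a negative power. So the integrand is $\mathcal N(p)/2+o(1)$.

If every group had zero total vector, (\ref{few}) would give $|n|\le P|n|^p$,
which is false for large $|n|$. Since $\sum B_i=0$, at least two groups have a
nonzero vector, and $\mathcal N(p)\ge2a^2$. By Fatou's lemma,
\begin{equation}\label{final}
S\ge\frac1{2\pi}\int_{3\delta}^1\liminf\mathcal N(p)\,dp\ge(1-3\delta)\frac{a^2}\pi .
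\end{equation}
By (\ref{S}), every sequence thus has a subsequence with
$\liminf W/L\ge(1-3\delta)\kappa$. As $\delta$ is arbitrary, part (ii) is
proved.

For part (iii) take $\delta<p_0/9$. If $W/L\to\kappa$, then $S\le a^2/\pi$ by
(\ref{S}). The number $\mathcal N(p)/a^2$ is an integer. If its lower limit were
at least 3 for almost all $p\in(3\delta,p_0)$, then (\ref{final}) would give
$S\ge(2+p_0-9\delta)a^2/2\pi$, a contradiction. So $\mathcal N(p)=2a^2$ for some
such $p$ along a subsequence. Exactly two groups then have nonzero vectors, and
these are $\pm b$ with $|b|=a$. Enclose each group in a disc of radius $|n|^p$
and merge these discs with the remaining ones. The total radius is $O(|n|^p)$,
so distinct groups stay apart, and (\ref{count}) gives
$b\times(y-y')=n+o(n)$. Every subsequence has a further subsequence with these
properties, which proves (iii).

We now turn to binding. By the theorem, $|n|$ like defects brought together
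have the binding energy
\begin{equation}
\Delta(n)-|n|\Delta(\pm1)=-|n|\Delta(\pm1)+O(\ln|n|),
\end{equation}
which is negative for all large $|n|$ because $\Delta(\pm1)>0$. Isolated pairs
cost $|n|\Delta(\pm2)/2$, again linear in $|n|$, so at fixed large $n$ they are
not the state of lowest energy either. Large clusters bind to each other ever
more strongly:
\begin{equation}
\Delta(2n)-2\Delta(n)=-(\kappa+o(1))\ln|n| .
\end{equation}
In the expansion $c_1r_s^{-1}+c_{3/2}r_s^{-3/2}+\cdots$ of the defect energy in
rydbergs, our result is $c_1(n)\sim0.1016\ln|n|$. The computed values for one
interstitial and one vacancy are $0.154$ and $0.219$ \cite{kim}. The advantage
of interstitials is thus lost at leading order in large clusters, where
$\Delta(n)/\Delta(-n)\to1$.

The law (\ref{main}) survives the kinetic energy at low enough density. Freeze
the lattice outside $D(0,3n^2)$ and treat the $N=O(n^4)$ electrons inside as
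fermions, in any spin state, with potential energy $W$. The kinetic energy is
positive, so the classical lower bounds remain valid. For upper bounds, center
nonoverlapping radial orbitals of width of order $r_s^{-1/4}$ on $\Lambda$ or
on our trial configuration. The kinetic energy is $O(Nr_s^{-1/2})$. So is the
change in $W$, because second derivatives of $1/|x|$ are summable. Hence the
difference between the ground-state energies with $n$ and with no extra
electrons obeys (\ref{main}) whenever $r_s\ge n^8$.

These results are asymptotic in $n$ and in $r_s$. They give no explicit
threshold for binding, and the sign of $\Delta(\pm2)-2\Delta(\pm1)$ still rests
on numerical evidence. They also do not reach the densities near melting that
were simulated in Ref.~\cite{cpc}. We expect (\ref{main}) to hold throughout
the insulating crystal, with $G$ replaced by the quantum shear modulus, but we
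have not proved this.

\end{document}
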